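\documentclass[aps,preprint,amsmath,amssymb,11pt]{revtex4}
\newcommand{\cHW}{\bar c_{HW}}
\newcommand{\cHB}{\bar c_{HB}}
\newcommand{\cW}{\bar c_{W}}
\newcommand{\cB}{\bar c_{B}}
\begin{document}

\title{Closed-form analysis and improved constraints on Higgs effective couplings in $H\nu\bar\nu$ and $HZ$ production of CLIC at 380 GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP-conserving dimension-six Higgs-gauge boson couplings are studied analytically for CLIC at 380 GeV with 500 fb$^{-1}$ and $\pm80\%$ electron polarization. The Higgs energy and angular distribution in $e^+e^-\to\nu\bar\nu H$ is derived in closed form at first order in these couplings, including the interference of Higgsstrahlung and $WW$ fusion. Two cancellations are found to limit the published projection for this channel. Dividing the same events into four bins gives estimated 95\% C.L. limits of $\pm3.5\times10^{-3}$, $\pm3.9\times10^{-3}$ and $\pm1.5\times10^{-3}$ on $\cHW$, $\cHB$ and $\cW=-\cB$, tighter by factors of 1.8, 8 and 3. With the visible $Z$ decays and one angular moment added, in an idealized acceptance, the limits become $\pm6.5\times10^{-4}$, $\pm1.0\times10^{-3}$ and $\pm3.3\times10^{-4}$. No analysis of that sample can lower them by more than 22\%. The simultaneous limits are 2.4 to 2.7 times tighter than those from the polarized Higgsstrahlung rates and leptonic $Z$ decays used in earlier first-stage projections.
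\end{abstract}

\maketitle

\section{Introduction}

Since the observation of the 125 GeV boson at the Large Hadron Collider \cite{disc}, its measured couplings have agreed with the Standard Model (SM). Heavy new particles would leave small deviations, described at leading order by the dimension-six operators of the SM Effective Field Theory (EFT) \cite{eft}. The reach of $e^+e^-$ colliders for these operators has been examined with optimal observables \cite{opt,hagiwara}, polarized beams \cite{hagiwara,pol}, the separation of $s$- and $t$-channel production \cite{amar} and angular distributions \cite{angular}. Hadronic $Z$ decays have entered angular studies for the ILC and for 3 TeV \cite{hadronic}, and quantum Cram\'er--Rao bounds have recently been applied to Higgsstrahlung \cite{quantum}.

The first stage of the Compact Linear Collider (CLIC) would run at $\sqrt s=380$ GeV, sharing its luminosity equally between electron polarizations $P=\mp0.8$ \cite{robson}. Denizli and Senol \cite{DS} simulated $e^+e^-\to\nu\bar\nu H$ at this energy with unpolarized beams and 500 fb$^{-1}$. Varying one coefficient at a time, they obtained at 95\% Confidence Level (C.L.)
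\begin{equation}\label{old}
10^3\cHW\in[-6.58,5.55],\quad 10^3\cHB\in[-48.2,15.3],\quad 10^3\cW\in[-5.11,4.13],
\end{equation}
with $\cB=-\cW$. We know of no tighter projection from this channel alone at this energy. Stronger limits come from fits to many channels \cite{ellis,durieux,clicpot,ecfa,recent}. For Higgsstrahlung at the first stage, Ref.~\cite{ellis} uses unpolarized rates and Ref.~\cite{ecfa} polarized rates, while Refs.~\cite{durieux,clicpot} also use angular observables in leptonic $Z$ decays.

In this study, we extend the closed-form SM distribution of Kilian, Kr\"amer and Zerwas \cite{KKZ} to dimension six, which to our knowledge has not been done before, and use it to improve Eq.~(\ref{old}). We then determine how much the other $Z$ decays add to the observables of the multi-channel fits, and bound what any further analysis could add. No simulation is performed. Detector effects enter through published yields and through assumptions stated where they are made.

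\section{Effective Operators}

We use the strongly interacting light Higgs basis in the conventions of Refs.~\cite{silh,DS},
\begin{eqnarray}
\mathcal L&=&\mathcal L_{\rm SM}
+\frac{ig\,\cW}{m_W^2}\big[\Phi^\dagger T_{2k}\overleftrightarrow D^\mu\Phi\big]D^\nu W^k_{\mu\nu}
+\frac{ig'\cB}{2m_W^2}\big[\Phi^\dagger\overleftrightarrow D^\mu\Phi\big]\partial^\nu B_{\mu\nu}\nonumber\\
&&+\frac{2ig\,\cHW}{m_W^2}\big[D^\mu\Phi^\dagger T_{2k}D^\nu\Phi\big]W^k_{\mu\nu}
+\frac{ig'\cHB}{m_W^2}\big[D^\mu\Phi^\dagger D^\nu\Phi\big]B_{\mu\nu},
\end{eqnarray}
and impose $\cB=-\cW$ because of the bound on the $S$ parameter. We work at tree level with massless fermions. Masses and momenta are expressed in units of $m_W$ from here on. The inputs are $m_W=80.38$ GeV, $m_Z=91.19$ GeV, $m_H=125$ GeV and $s_\theta^2=1-c_\theta^2=0.231$ for the weak angle, so that $s=22.35$, $m_Z^2=1.287$ and $m_H^2=2.418$.

Let $q_{1,2}$ be the incoming gauge boson momenta and $T^{\mu\nu}=q_1\!\cdot\!q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu$. Between conserved currents, the couplings of Ref.~\cite{silh} give the vertices
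\begin{eqnarray}
HWW:&&g\,\big\{[1+(\cW+\cHW)(q_1^2+q_2^2)]g^{\mu\nu}+2\cHW T^{\mu\nu}\big\},\nonumber\\
HZZ:&&(g/c_\theta^2)\big\{[1+\alpha_Z(q_1^2+q_2^2)]g^{\mu\nu}+2\beta_ZT^{\mu\nu}\big\},\\
H\gamma Z:&&(gs_\theta/c_\theta)\big\{\alpha_\gamma q_1^2g^{\mu\nu}+\beta_\gamma T^{\mu\nu}\big\},\nonumber
\end{eqnarray}
where $q_1$ belongs to the photon in the last line, and
\begin{eqnarray}
\beta_Z=c_\theta^2\cHW+s_\theta^2\cHB,&\quad&\alpha_Z=\beta_Z+(c_\theta^2-s_\theta^2)\cW,\nonumber\\
\beta_\gamma=\cHW-\cHB,&\quad&\alpha_\gamma=\beta_\gamma+2\cW.
\end{eqnarray}
An electron of chirality $\chi$ couples to the $Z$ with $g_L=s_\theta^2-\frac12$ or $g_R=s_\theta^2$. Adding $s$-channel photon and $Z$ exchange, for an outgoing $Z$ of virtuality $M^2$, replaces the SM tensor $g^{\mu\nu}$ by $(1+\alpha_\chi)g^{\mu\nu}+2\beta_\chi T^{\mu\nu}$, with
\begin{equation}\label{chi}
\alpha_\chi=(s+M^2)\alpha_Z+\rho_\chi s\,\alpha_\gamma,\qquad
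\beta_\chi=\beta_Z+\tfrac12\rho_\chi\beta_\gamma,\qquad
\rho_\chi=-\frac{s_\theta^2c_\theta^2}{g_\chi}\Big(1-\frac{m_Z^2}{s}\Big).
\end{equation}
Numerically, $\rho_L=0.622$ and $\rho_R=-0.725$.

\section{Signal and Background Analysis}

For $e^-(p_1)e^+(p_2)\to\nu(k_1)\bar\nu(k_2)H$ we define $\tau_i=2p_i\!\cdot\!k_i$, $a=2p_1\!\cdot\!k_2$ and $b=2p_2\!\cdot\!k_1$. Only the Higgs momentum is observed. Its energy and polar angle fix
\begin{equation}
A=a+\tau_1=s-\sqrt s\,(E_H-p_H\cos\theta),\qquad B=b+\tau_2=s-\sqrt s\,(E_H+p_H\cos\theta)
\end{equation}
and the squared missing mass $M^2=A+B-s+m_H^2$.

The fusion currents are $J_1^\mu=\langle k_1|\gamma^\mu|p_1]$ and $J_2^\nu=\langle p_2|\gamma^\nu|k_2]$, with $q_i=p_i-k_i$. The Fierz identity gives $J_1\!\cdot\!J_2=2\langle k_1p_2\rangle[k_2p_1]$, so $|J_1\!\cdot\!J_2|^2=4ab$. Multiplying out $\langle k_1|p_2-k_2|p_1]\langle p_2|p_1-k_1|k_2]$ gives
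\begin{equation}
\frac{2(J_1\!\cdot\!q_2)(J_2\!\cdot\!q_1)}{J_1\!\cdot\!J_2}=s+M^2-\frac ta-\frac{t^*}b,\qquad
t=\langle k_1p_2\rangle[p_2p_1]\langle p_1k_2\rangle[k_2k_1].
\end{equation}
Here $t$ is a chiral trace, with $2\,{\rm Re}\,t=ab+sM^2-\tau_1\tau_2$ and ${\rm Im}\,t\propto\epsilon(p_1,p_2,k_1,k_2)$. Write the fusion amplitude as its SM value times $1+\xi_W$, and set $Q_W=ab\,{\rm Re}\,\xi_W$. Since $2q_1\!\cdot\!q_2=s+M^2-a-b$,
\begin{equation}\label{QW}
Q_W=-(\cW+\cHW)\,ab\,(\tau_1+\tau_2)+\tfrac12\cHW(a+b)(sM^2-ab-\tau_1\tau_2).
\end{equation}
Left-handed Higgsstrahlung follows from the crossing $p_2\leftrightarrow-k_1$, which exchanges $sM^2$ with $\tau_1\tau_2$ and fixes $a$ and $b$. The further exchange $p_1\leftrightarrow p_2$ gives the right-handed case. The corresponding polynomials are
\begin{eqnarray}
Q_L&=&\alpha_L\,ab-\tfrac12\beta_L(a+b)(sM^2+ab-\tau_1\tau_2),\nonumber\\
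Q_R&=&\alpha_R\,\tau_1\tau_2-\tfrac12\beta_R(\tau_1+\tau_2)(sM^2+\tau_1\tau_2-ab).
\end{eqnarray}
The left-handed $\nu_e$ amplitude is $(g^2/v)\,J_1\!\cdot\!J_2\,[w(1+\xi_W)+z_L(1+\xi_L)]$, where
\begin{equation}
w=\frac1{(1+\tau_1)(1+\tau_2)},\qquad z_\chi=\frac{g_\chi m_Z^4}{(s-m_Z^2)(M^2-m_Z^2+im_Z\Gamma_Z)}.
\end{equation}
The $w$ term is absent for the other two flavors and for right-handed electrons.

The phase space is $dA\,dB/(128\pi^3s)$ times the average $\langle\cdot\rangle$ over the neutrino direction $\mathbf n$ in the $\nu\bar\nu$ rest frame. Terms containing ${\rm Im}\,t$ are odd under reflection in the plane of the two beam momenta and average to zero. At first order in the coefficients we therefore obtain
\begin{eqnarray}\label{master}
\frac{d\sigma}{dA\,dB}&=&\frac{\sigma_0}{s^2}\Big\{(1-P)\Big\langle ab\,\big(|w+z_L|^2+2|z_L|^2\big)+2w(w+{\rm Re}\,z_L)Q_W\nonumber\\
&&+2\big(w\,{\rm Re}\,z_L+3|z_L|^2\big)Q_L\Big\rangle+3(1+P)|z_R|^2\big\langle\tau_1\tau_2+2Q_R\big\rangle\Big\},
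\end{eqnarray}
with $\sigma_0=G_F^3m_W^4/(4\sqrt2\pi^3)=147$ fb.

All the averages are elementary. Let $\mathbf n_1$ and $-\mathbf n_2$ be the $e^-$ and $e^+$ directions in this frame, so that $\kappa=\mathbf n_1\!\cdot\!\mathbf n_2=2sM^2/(AB)-1$. Then $1+\tau_1=Au_1/2$ and $1+\tau_2=Bu_2/2$, where $u_i=h_i-\mathbf n\!\cdot\!\mathbf n_i$, $h_1=1+2/A$ and $h_2=1+2/B$. For the terms without $w$, the relation $\langle n^in^j\rangle=\delta^{ij}/3$ gives
\begin{equation}\label{avg}
\langle ab\rangle=\langle\tau_1\tau_2\rangle=\tfrac16(AB+sM^2),\qquad
\langle Q_\chi\rangle=\alpha_\chi\langle ab\rangle-\tfrac13\beta_\chi(A+B)sM^2.
\end{equation}
After substituting $a=A-\tau_1$ and $b=B-\tau_2$, the other terms are linear combinations of $F_{jk}=\langle u_1^{-j}u_2^{-k}\rangle$. Up to $1\leftrightarrow2$, those needed are $F_{00}=1$, $F_{-1,0}=h_1$ and
\begin{eqnarray}\label{F}
&&F_{10}=\tfrac12\ln\frac{h_1+1}{h_1-1},\qquad F_{20}=\frac1{h_1^2-1},\qquad F_{1,-1}=\kappa+(h_2-\kappa h_1)F_{10},\nonumber\\
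&&F_{11}=\frac1{2\sqrt\Delta}\ln\frac{X+\sqrt\Delta}{X-\sqrt\Delta},\qquad
F_{21}=-\frac{\partial F_{11}}{\partial h_1},\qquad F_{22}=\frac{\partial^2F_{11}}{\partial h_1\partial h_2}.
\end{eqnarray}
Here $X=h_1h_2-\kappa$, $\Delta=X^2-(h_1^2-1)(h_2^2-1)$, and the derivatives are taken at fixed $\kappa$. To obtain $F_{11}$, combine the denominators with a Feynman parameter and use $\langle(h-\mathbf n\!\cdot\!\mathbf v)^{-2}\rangle=1/(h^2-\mathbf v^2)$. This leaves $\int_0^\infty d\lambda/[(h_1^2-1)\lambda^2+2X\lambda+h_2^2-1]$. Equations (\ref{master})--(\ref{F}) are the closed form. The ratio of its linear term to its SM term is the parton-level optimal observable \cite{opt} of the channel.

On the $Z$ pole it is convenient to use helicities. Let $r=E_Z/m_Z$ and $\eta=2\sqrt sE_Z=21.22$. The electron current $J$ has no time component in the collision frame. Hence $2J_\mu T^{\mu\nu}\epsilon^*_\nu$ equals $-\eta\,J\!\cdot\!\epsilon^*$ for a transverse $Z$, and $-2\sqrt s\,(E_Z-p_Z^2/E_Z)\,J\!\cdot\!\epsilon^*$ for a longitudinal one. The relative corrections to the two amplitudes are
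\begin{equation}\label{xi}
\xi_{\chi\perp}=\alpha_\chi-\eta\beta_\chi,\qquad \xi_{\chi0}=\alpha_\chi-\eta\beta_\chi/r^2 .
\end{equation}
With $r^2=3.913$, the SM longitudinal fraction is $f=r^2/(r^2+2)=0.662$.

For a single coefficient $c$, the Higgsstrahlung rate is multiplied by $1+xc+yc^2$. Here $xc$ and $yc^2$ are the averages of $2\xi$ and $\xi^2$, with weights $f$ and $1-f$ for the $Z$ helicity, and $(1-P)g_L^2$ and $(1+P)g_R^2$ for the chirality. The runs with $P=\mp0.8$ contain fractions $n_-=0.560$ and $n_+=0.440$ of these events, and are 92.4\% and 13.1\% left-handed. Table~\ref{slopes} lists the results.

\begin{table}[h]
\caption{Higgsstrahlung response per unit coefficient. The values $x$ and $y$ are for unpolarized beams, and the subscripts $\mp$ denote $P=\mp0.8$. The quantity $\delta$ is $\xi_0-\xi_\perp$ averaged over chirality.\label{slopes}}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrrr}
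&$\xi_{L0}$&$\xi_{L\perp}$&$\xi_{R0}$&$\xi_{R\perp}$&$x$&$y$&$x_-$&$x_+$&$\delta_-$&$\delta_+$\\\hline
$\cHW$&26.23&9.17&$-0.23$&$-6.65$&21.51&285&37.46&1.19&16.26&7.82\\
$\cHB$&$-8.01$&$-6.75$&18.44&9.07&4.23&140.6&$-11.71$&24.56&$-0.46$&7.98\\
$\cW$&40.53&40.53&$-19.68$&$-19.68$&29.96&1110&71.95&$-23.59$&0&0
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, take $\sqrt s=250$ GeV, $g^2=0.42$, $c_{ZZ}=-4\beta_Z/g^2$ and $c_{Z\Box}=2\alpha_Z/(g^2c_\theta^2)$. Equation (\ref{xi}) then gives a relative rate shift $1.55\,c_{ZZ}+3.54\,c_{Z\Box}$. Equation (3.1) of Ref.~\cite{durieux} has the coefficients 1.6 and 3.5.

Two cancellations are now visible. The two electron chiralities respond with opposite signs to each coefficient. In addition, a positive $\cW$ raises unpolarized Higgsstrahlung but, by Eq.~(\ref{QW}), lowers fusion at every point of phase space. The $b\bar b$ mass distribution fitted in Ref.~\cite{DS} resolves neither cancellation.

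The final selection of Ref.~\cite{DS} contains 2434 Higgs events and 864 background events, 825 of them from $t\bar t$. The composition of the Higgs sample is not given, but it can be estimated from Eq.~(\ref{old}). We approximate that fit by a counting experiment, whose 95\% threshold is $1.96\sqrt{3298}\simeq112.5$ events, and take the acceptance to be independent of the $Z$ helicity. The interference, which is purely left-handed, is counted with fusion, and its dependence on $\cHB$ is dropped.

Fusion does not involve $\cHB$. The end points of the $\cHB$ interval thus solve $N_Z(4.23c+140.6c^2)=112.5$, and their product gives $N_Z=1085$ Higgsstrahlung events. This leaves $N_W=1349$ fusion events. Dividing the threshold by the half-widths of the other two intervals gives total slopes of $18.55\times10^3$ for $\cHW$ and $24.35\times10^3$ for $\cW$. Subtracting $N_Zx$,
\begin{equation}\label{cal}
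\partial N_W/\partial\cHW=-4.79\times10^3,\qquad\partial N_W/\partial\cW=-8.16\times10^3 .
\end{equation}

Three published numbers not used so far test this description. The sum of the $\cHB$ end points is predicted to be $-x/y=-0.030$, against $-0.033$. The yield at $\cHW=0.05$, without the quadratic fusion term, is predicted to be 4130, against 4212 in Table II of Ref.~\cite{DS}. The asymmetry of the $\cW$ interval is reproduced less well: with the quadratic term included, its two end points imply slopes that differ by about $\pm12\%$ from their mean. We take 10--15\% as the accuracy of the calibration.

We now divide each run by the window $M^2<2m_Z^2$, that is $M<129$ GeV. The fusion contamination can be estimated from Eq.~(\ref{F}) at the center of the window. At $M=m_Z$ and the Gauss--Legendre nodes $|\cos\theta|=0.340$ and $0.861$, whose weights are 0.652 and 0.348,
\begin{equation}
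\langle w^2ab\rangle=\begin{pmatrix}0.106\\0.355\end{pmatrix},\qquad
\langle w^2Q_W\rangle=-\begin{pmatrix}0.987\\1.183\end{pmatrix}\cHW-\begin{pmatrix}0.685\\0.999\end{pmatrix}\cW .
\end{equation}
This gives about 2.7 fb of fusion in the window, against 21 fb of Higgsstrahlung. The relative fusion slopes there are $-11.0$ for $\cHW$ and $-8.2$ for $\cW$.

To allow for resolution, we assume that the window keeps 85\% of the Higgsstrahlung events and 20\% of the fusion and background events. This doubles the parton-level fusion contamination. Fusion is shared $9:1$ between the runs. We share the background $2:1$, as for $t\bar t$ production near threshold. The slopes outside the window follow by subtraction from Eq.~(\ref{cal}). The resulting bins are shown in Table~\ref{bins}.

\begin{table}[h]
\caption{The sample of Ref.~\cite{DS} divided into four bins. Derivatives are in units of $10^3$.\label{bins}}
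\begin{ruledtabular}
\begin{tabular}{lrrrrrrr}
Bin&$HZ$&Fusion&Bkg.&$N_k$&$\partial N_k/\partial\cHW$&$\partial N_k/\partial\cHB$&$\partial N_k/\partial\cW$\\\hline
$P=-0.8$, inside&517&243&115&875&16.69&$-6.05$&35.19\\
$P=-0.8$, outside&91&971&461&1523&1.78&$-1.07$&1.21\\
$P=+0.8$, inside&405&27&58&490&0.19&9.96&$-9.79$\\
$P=+0.8$, outside&72&108&230&410&$-0.10$&1.76&$-2.28$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Sensitivity of Higgs-gauge boson couplings}

For SM data and statistical errors, the expected $\chi^2$ is
\begin{equation}
\chi^2=\sum_{ij}I_{ij}\bar c_i\bar c_j,\qquad I_{ij}=\sum_k\frac1{N_k}\frac{\partial N_k}{\partial\bar c_i}\frac{\partial N_k}{\partial\bar c_j}.
\end{equation}
The 95\% C.L. half-width is $1.96/\sqrt{I_{ii}}$ for one coefficient at a time, and $1.96\sqrt{(I^{-1})_{ii}}$ in a simultaneous fit. The $H\to b\bar b$ branching ratio is held at its SM value.

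There is a simple ceiling on the information $I$. Let $\omega$ denote the true momenta and helicities, with amplitude $\mathcal M+c\mathcal M'$. Let $K(o|\omega)\ge0$ contain the luminosity, polarization weights and detector response for arbitrary observables $o$. The SM event density satisfies $n(o)\ge\int K|\mathcal M|^2d\omega$, and its derivative is $n'(o)=2\int K\,{\rm Re}(\mathcal M^*\mathcal M')\,d\omega$. The Cauchy--Schwarz inequality gives $n'^2\le4n\int K|\mathcal M'|^2d\omega$, so
\begin{equation}\label{floor}
I=\int\frac{n'^2}{n}\,do\le4N^{(2)},
\end{equation}
where $N^{(2)}$ is the coefficient of $c^2$ in the selected yield. This is an elementary form of the quantum Cram\'er--Rao bound considered in Ref.~\cite{quantum}. Yields are linear in $P$. For $N$ Higgsstrahlung events and any run plan with zero mean polarization, the half-width therefore cannot fall below $1.96/\sqrt{4Ny}$.

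Table~\ref{bins} gives $I_{ii}=3.20\times10^5$, $2.53\times10^5$ and $1.62\times10^6$, and the limits are collected in Table~\ref{res1}. They improve on Eq.~(\ref{old}) by factors of 1.8, 8 and 3. Quadratic terms move the end points by about 4\%. The second row of the table does not depend on our assumptions about the window.

In the fourth row, a free factor $\mu$ multiplies all Higgs yields, which replaces $I_{ii}$ by $I_{ii}-I_{i\mu}^2/I_{\mu\mu}$. This factor absorbs $\bar c_H$, any change of the branching ratio and any common error in the signal efficiency. All three limits remain tighter than Eq.~(\ref{old}).

\begin{table}[h]
\caption{95\% C.L. half-widths, in units of $10^{-3}$, from the $\nu\bar\nu H$ sample of Ref.~\cite{DS}, one coefficient at a time.\label{res1}}
\begin{ruledtabular}
\begin{tabular}{lccc}
&$\cHW$&$\cHB$&$\cW=-\cB$\\\hline
Ref.~\cite{DS}&6.1&31.8&4.6\\
Two runs, no window&5.2&4.7&2.3\\
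Four bins&\bf3.5&\bf3.9&\bf1.5\\
Four bins, free Higgs normalization&4.6&4.0&1.7\\
Floor for the Higgsstrahlung events, Eq.~(\ref{floor})&1.8&2.5&0.9
\end{tabular}
\end{ruledtabular}
\end{table}

To compare with the multi-channel fits, we include the visible $Z$ decays. Full simulation gives a precision of 0.61\% on $\sigma(HZ)\,{\rm BR}(H\to b\bar b)$ for 1 ab$^{-1}$ at 350 GeV \cite{clichiggs,robson}. We scale this to 500 fb$^{-1}$, and by the tree-level ratio $106/128$ of the cross sections at 380 and 350 GeV. The result is equivalent to $N\simeq11000$ background-free events. We model the sample as that many events with uniform acceptance, two thirds of them with a visible $Z$. This is an idealization, since the angular dependence of the acceptance and backgrounds is omitted.

Let $\theta^*$ be the polar angle of the decay axis in the $Z$ rest frame, measured from the $Z$ flight direction. After integration over the azimuth, the distribution of $|\cos\theta|$ and $|\cos\theta^*|$ is the same for all fermion chiralities:
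\begin{equation}\label{ang}
\tfrac94f\sin^2\theta\sin^2\theta^*+\tfrac9{16}(1-f)(1+\cos^2\theta)(1+\cos^2\theta^*).
\end{equation}
Neither flavor nor charge identification is needed. By Eq.~(\ref{xi}), the operators shift $f$ by $2f(1-f)\delta$.

We use the moment $O_1=\cos^2\theta$ for an invisible $Z$ and $O_2=\cos^2\theta+\cos^2\theta^*$ for a visible one. Each squared cosine has mean $1/5$ and variance $8/175$ in the first term of Eq.~(\ref{ang}), and mean $2/5$ and variance $17/175$ in the second. Hence $O_k$ has mean $k(2-f)/5$ and variance $k(17-9f)/175+k^2f(1-f)/25$. Its information on $\delta$ per event is the squared derivative of the mean divided by the variance,
\begin{equation}
j_k=\frac{28k\,f^2(1-f)^2}{17-9f+7kf(1-f)},\qquad j_1=0.111,\quad j_2=0.198.
\end{equation}
For our sample, $j=(j_1+2j_2)/3=0.169$. A centered moment is uncorrelated with the event count, so
\begin{equation}
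I=N\sum_\pm n_\pm\big(x_\pm x_\pm^{T}+j\,\delta_\pm\delta_\pm^{T}\big),
\end{equation}
where $x_\pm$ and $\delta_\pm$ are the columns of Table~\ref{slopes}. Profiling over $\cW$ leaves, for $(\cHW,\cHB)$,
\begin{equation}\label{mat}
\frac IN=\begin{pmatrix}73.6&113.2\\113.2&174.1\end{pmatrix}+j\begin{pmatrix}175.1&23.2\\23.2&28.1\end{pmatrix}.
\end{equation}
The first matrix has rank one, because the two rates are blind to the direction $(\cHW,\cHB,\cW)\propto(1,-0.65,-0.63)$. The angular term therefore controls the simultaneous limits.

The earlier angular projections for this stage use leptonic $Z$ decays. With $H\to b\bar b$ and the 60\% efficiency of Ref.~\cite{durieux}, there are $500\times106.3\times0.0673\times0.58\times0.6=1245$ such events. Analyzing them with $O_2$ corresponds to $j=0.0224$ in Eq.~(\ref{mat}). Table~\ref{res2} compares the different sets of observables, all evaluated by us with the same inputs.

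\begin{table}[h]
\caption{95\% C.L. half-widths, in units of $10^{-3}$, from Higgsstrahlung with all $Z$ decays at 380 GeV and 500 fb$^{-1}$.\label{res2}}
\begin{ruledtabular}
\begin{tabular}{llccc}
Fit&Observables&$\cHW$&$\cHB$&$\cW=-\cB$\\\hline
One at a time&Unpolarized rate&0.87&4.4&0.62\\
&Polarized rates&0.67&1.01&0.33\\
&Polarized rates, angles in all decays&\bf0.65&\bf1.00&\bf0.33\\
&Floor, Eq.~(\ref{floor})&0.55&0.79&0.28\\\hline
Simultaneous&Polarized rates&$\infty$&$\infty$&$\infty$\\
&Polarized rates, leptonic angles&10.0&6.6&6.3\\
&Polarized rates, angles in all decays&\bf3.6&\bf2.8&\bf2.3
\end{tabular}
\end{ruledtabular}
\end{table}

The simultaneous limits improve by factors of 2.7, 2.4 and 2.7. The individual limits improve on the polarized rates by at most 2\%, and Eq.~(\ref{floor}) shows that no analysis of this sample can lower them by more than a further 15\%, 22\% and 16\%.

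The angular constraint survives in the full dimension-six theory, at first order and for a narrow $Z$. Vertex corrections, $HZee$ contact terms and the operators with coefficients $\cW$, $\cB$, $\bar c_H$ and $\bar c_T$ multiply the longitudinal and transverse amplitudes of each chirality by a common factor. They leave Eq.~(\ref{ang}) unchanged. Dipole operators do not interfere for massless fermions, and CP-odd interference vanishes in the azimuthal integral. The only other contribution is from $\bar c_\gamma$, which adds $-4s_\theta^4\bar c_\gamma$ to $\beta_Z$ and $8s_\theta^2\bar c_\gamma$ to $\beta_\gamma$ \cite{silh}. Inverting the second term of Eq.~(\ref{mat}) alone gives
\begin{equation}\label{free}
|\beta_Z+s_\theta^2\beta_\gamma|=|\cHW+0.21\,\bar c_\gamma|<3.6\times10^{-3}
\end{equation}
with all other coefficients free.

Equation (\ref{free}) strictly improves any linear global fit that uses only inclusive Higgs rates, such as that of Ref.~\cite{ecfa}. The inverse marginal variance of a parameter is the minimum of $v^TIv$ over vectors $v$ whose component along that parameter is one. The minimum of a sum is at least the sum of the minima. The half-width $d$ on the combination in Eq.~(\ref{free}) therefore obeys
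\begin{equation}\label{global}
\frac1{d_{\rm new}^2}\ge\frac1{d_{\rm old}^2}+\frac{L_{int}/500\ {\rm fb}^{-1}}{(3.64\times10^{-3})^2}.
\end{equation}

\section{Conclusions}

We have derived the Higgs distribution in $e^+e^-\to\nu\bar\nu H$ in closed form at first order in $\cHW$, $\cHB$ and $\cW=-\cB$. The published limits from this channel at 380 GeV are weakened by cancellations between the electron chiralities and between the production mechanisms. With the baseline polarization and one missing-mass cut, the same selection and luminosity give limits tighter by factors of 1.8, 8 and 3. Using one angular moment in all $Z$ decays tightens the simultaneous Higgsstrahlung limits by factors of 2.4 to 2.7 relative to polarized rates with leptonic angles.

The cross section and the information inequalities are derived exactly at the stated order. The numerical limits are projections: they rest on a calibration accurate to 10--15\% and on acceptance assumptions that a detector simulation should test. The $\nu\bar\nu H$ sample alone does not overtake the multi-channel fits. For one operator at a time, our all-channel gain over polarized rates is only marginal, and Eq.~(\ref{floor}) rules out a large one for the same events. We have not repeated a global fit with $W^+W^-$ and LHC data. There, Eq.~(\ref{global}) guarantees an improvement over rate-only fits, but we expect it to be much smaller than the factors in Table~\ref{res2}.

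\end{document}
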